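\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\defeq}{\stackrel{\rm{def}}{=}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Solitons in slowly varying potentials]
{Solitons in slowly varying potentials without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Holmer and Zworski: in a potential
$V(x)=W(hx)$, a soliton of the Gross-Pitaevskii equation follows the effective
Hamiltonian dynamics for times of order $\delta\log(1/h)/h$, with an $H^1$ error
of order $h^{2-\delta}$. The solution is compared directly with the soliton
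prescribed by the effective equations, and the difference is controlled by one
Gronwall inequality. No modulation parameters or correctors are used.
\end{abstract}

\maketitle

\section{Introduction}
\label{in}

We consider the Gross-Pitaevskii equation with a soliton as initial datum,
\begin{equation}
\label{eq:nls}
\left\{
\begin{aligned}
&i\partial_t u+\tfrac12\partial_x^2u-V(x)u+|u|^2u=0\,,\\
&u(0,x)=e^{iv_0x}\sech(x-a_0)\,.
\end{aligned}
\right.
\end{equation}
For slowly varying $V$, Holmer and Zworski \cite[Theorem 1]{HZ2} showed that $u$
stays close to a soliton whose parameters solve an explicit system of ordinary
differential equations. Our purpose is to give a simpler proof of their theorem.

\begin{thm}
\label{t:1}
Let $V(x)=W(hx)$, where $W\in C^3(\RR;\RR)$ and $W^{(k)}$ is bounded for
$0\le k\le3$. Let $a,v,\gamma$ solve
\begin{equation}
\label{eq:ode}
\begin{gathered}
\dot a=v\,,\qquad \dot v=-\tfrac12\sech^2*V'(a)\,,\\
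\dot\gamma=\tfrac12+\tfrac12v^2-\sech^2*V(a)+(x\sech^2x\tanh x)*V(a)\,,
\end{gathered}
\end{equation}
with initial values $(a_0,v_0,a_0v_0)$. There are $C,h_0>0$, depending only on
$|v_0|$ and on $\|W^{(k)}\|_{L^\infty}$, $0\le k\le 3$, such that for $0<h<h_0$
and $0\le t\le\log(1/h)/(Ch)$,
\begin{equation}
\label{eq:t1}
\big\|u(t,\bullet)-e^{i\gamma(t)}e^{iv(t)(\bullet-a(t))}\sech(\bullet-a(t))\big\|_{H^1}
\le Ch^2e^{Cht}\,.
\end{equation}
In particular, for $0<\delta\le1$ the left hand side is at most $Ch^{2-\delta}$
when $0\le t\le\delta\log(1/h)/(Ch)$.
\end{thm}

The phase is written here as in the proof in \cite{HZ2}, see (2.8) and \S3 there.
The statement in the arXiv version of that paper has $e^{ixv}e^{i\gamma}$ and
$\gamma(0)=0$. This is a misprint, as the case $W=0$, $v_0\ne0$ shows: with that
normalization the phase is $\gamma-av$, with $\gamma$ as above.

The motion of solitons in a potential was first treated rigorously by Bronski and
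Jerrard \cite{BJ}. They combined the orbital stability theory of Weinstein
\cite{We1},\cite{We2} with the laws for mass, momentum and energy. Keraani
\cite{Ke} refined this to an error $O(h)$ on times $O(1/h)$, around the exact
Newtonian trajectory and up to an unspecified phase; see \cite{AC} for a recent
version of that argument. Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}
obtained an error $O(h)$ by projecting $u$ symplectically onto the manifold of
solitons.

The proof of the $h^2$ bound in \cite{HZ2}, which builds on \cite{HZ1}, uses the
same projection. Four parameters are defined by the implicit function theorem and
their modulation equations are derived. A corrector is constructed by inverting
the linearized operator, and its decay is proved. An energy estimate is then
iterated over intervals of length $c/h$, and a stability lemma for ODEs finally
replaces the modulated parameters by solutions of \eqref{eq:ode}. Datchev and
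Ventura \cite{DV} extended this scheme to the Hartree equation and to more general
data. We are not aware of an earlier proof that avoids it.

We instead go to the frame given by the exact solution of \eqref{eq:ode}. There
the solution is $\sech x+w$, and no orthogonality condition is imposed on $w$. The
energy controls $w$ up to three components. One is quadratically small by
conservation of mass. The other two, $A$ and $B$, measure the errors in position
and phase. We differentiate them, together with an energy $E$ and the momentum $P$
in the moving frame, and find that for a suitable constant $K$,
\begin{equation}
\label{eq:N}
N\defeq E+K\big(h^4+h^{-2}P^2+A^2+B^2\big)
\end{equation}
satisfies
\[
\|w\|_{H^1}^2\le CN\,,\qquad \dot N\le ChN\,,\qquad N(0)=Kh^4\,,
\]
as long as $\|w\|_{H^1}\le h$. This gives the theorem. The weight $h^{-2}$ is
needed because an error in momentum moves the soliton for a time $1/h$. We can
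afford it because $P$ is the full momentum rather than its linearization, so the
nonlinearity contributes nothing to $\dot P$.

Several ingredients are borrowed. The residual potential $Q$ of \S\ref{re}, its
two vanishing moments, and the use of the bound $\partial_xQ=O(h)$ in the energy
estimate come from \cite{HZ2}. Working along an exact trajectory and tracking the
momentum defect is the method of \cite{BJ},\cite{Ke}. Such frames are also
standard for wave packets \cite{CF}, and the exact momentum law is used together
with modulation in \cite{FGJS},\cite{HM}. The coercivity estimate of \S\ref{se}
and the separate treatment of the generalized kernel go back to \cite{We1}. Our
contribution is to combine these in the single functional \eqref{eq:N}. A term of
$E$ linear in $w$ takes over the role of the corrector.

In \S\ref{re} we derive the equation for $w$, and in \S\ref{se} we prove the
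coercivity estimate. The four quantities $E,P,A,B$ are estimated in \S\ref{pr},
and \S\ref{prt1} contains the Gronwall argument. We use without proof only the
standard Cauchy theory for \eqref{eq:nls} and the Sturm oscillation theorem, both
recalled where they are needed.

\section{Evolution in the moving frame}
\label{re}

We write $\la f,g\ra=\Re\int f\bar g$ and $\|f\|=\|f\|_{L^2}$. Constants $C,c>0$
may change from line to line and depend only on the quantities listed in Theorem
\ref{t:1}. Put
\[
\eta\defeq\sech x\,,\qquad \zeta\defeq(x\eta)'\,,\qquad
L_\pm\defeq-\tfrac12\partial_x^2+\tfrac12-(2\pm1)\eta^2\,.
\]
The functions $\eta$ and $\zeta$ are even and decay exponentially. From
$\eta''=\eta-2\eta^3$ we get
\begin{equation}
\label{eq:ker}
L_-\eta=0\,,\quad L_-(x\eta)=-\eta'\,,\quad L_+\eta'=0\,,\quad
L_+\zeta=-\eta\,,\quad L_+\eta^2=-\tfrac32\eta^2\,.
\end{equation}
Also $\|\eta\|^2=2$, and hence $\la\eta,\zeta\ra=-\la\eta',x\eta\ra=1$.

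\subsection{The equation for the error}
Since $\eta\zeta=\sech^2x-x\sech^2x\tanh x$ is even, the system \eqref{eq:ode}
reads
\[
\dot a=v\,,\qquad \dot v=-\beta\,,\qquad \dot\gamma=\tfrac12+\tfrac12v^2-\alpha\,,
\]
where
\[
\alpha\defeq\int V(a+x)\,\eta\zeta\,dx\,,\qquad
\beta\defeq\frac12\int V'(a+x)\,\eta^2\,dx\,.
\]
It conserves $v^2+\eta^2*V(a)$. Its solution is therefore global, and
\begin{equation}
\label{eq:v}
v(t)^2\le v_0^2+4\|W\|_{L^\infty}\,.
\end{equation}
We define $\psi$ and $w=p+iq$, with $p,q$ real, by
\begin{equation}
\label{eq:frame}
u(t,x+a(t))=e^{i\gamma(t)}e^{iv(t)x}\psi(t,x)\,,\qquad \psi=\eta+w\,.
\end{equation}
Then $w(0)=0$. Substituting \eqref{eq:frame} into \eqref{eq:nls}, the terms
containing $\psi_x$ cancel because $\dot a=v$. What remains is a potential
$V(a+x)+\dot vx+\dot\gamma-v^2/2$, so that
\begin{equation}
\label{eq:psi}
i\psi_t=-\tfrac12\psi_{xx}+\big(\tfrac12-|\psi|^2+Q\big)\psi\,,\qquad
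Q(t,x)\defeq V(a+x)-\alpha-\beta x\,.
\end{equation}
With $\rho\defeq|\psi|^2-\eta^2=2\eta p+|w|^2$, and since $L_-\eta=0$, this is
\begin{equation}
\label{eq:w}
iw_t=L_-w+(Q-\rho)(\eta+w)\,.
\end{equation}
Using $L_+=L_--2\eta^2$, its imaginary and real parts are
\begin{equation}
\label{eq:pq}
p_t=L_-q+(Q-\rho)q\,,\qquad
q_t=-L_+p-Q\eta+|w|^2\eta-(Q-\rho)p\,.
\end{equation}
Conservation of mass, $\|\eta+w\|^2=\|\eta\|^2$, gives
\begin{equation}
\label{eq:mass}
\la p,\eta\ra=-\tfrac12\|w\|^2\,.
\end{equation}

We record the regularity behind these computations. Equation \eqref{eq:nls} has a
unique global solution in $C(\RR;H^1)$. It conserves mass and energy and is
bounded in $H^1\subset L^\infty$; see \cite{Ca}. Let
$\mathcal H=\{f:\ x^j\partial_x^kf\in L^2,\ j+k\le2\}$. The free Schr\"odinger
group is strongly continuous on $\mathcal H$. The map $f\mapsto Vf-|f|^2f$ is
locally Lipschitz on $\mathcal H$, and the norm of the image is at most
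$C(1+\|f\|_{L^\infty}^2)\|f\|_{\mathcal H}$. By Duhamel's formula and Gronwall's
inequality $u$, and hence $w$, belongs to $C(\RR;\mathcal H)\cap C^1(\RR;L^2)$.
As $Q$ grows at most linearly in $x$, this justifies all differentiations and
integrations by parts below. No bound on the $\mathcal H$ norm will be used.

\subsection{The residual potential}
The following lemma is all that we need to know about $Q$.

\begin{lem}
\label{l:Q}
For all $t$ and $x$,
\begin{gather}
\label{eq:mom}
\int Q\,\eta\zeta\,dx=0\,,\qquad \int Q_x\,\eta^2\,dx=0\,,\\
\label{eq:Qbd}
|Q_x|\le Ch\,,\qquad |Q|+|Q_x|\le Ch^2(1+x^2)\,,\qquad |Q_t|\le Ch^3(1+x^2)\,.
\end{gather}
\end{lem}

\begin{proof}
The identities \eqref{eq:mom} follow from the definitions of $\alpha$ and $\beta$,
since $\int\eta\zeta=1$, $\int x\eta\zeta=0$ and $\int\eta^2=2$. The first bound
is clear from $Q_x=V'(a+x)-\beta$. For the others let
\[
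\Pi f\defeq f-\int f\eta\zeta-\frac x2\int f'\eta^2\,.
\]
This operator annihilates $1$ and $x$. We may thus subtract from $f$ its first
order Taylor polynomial at $0$, which gives
$|\Pi f|+|(\Pi f)'|\le C\|f''\|_{L^\infty}(1+x^2)$. Apply this to
$Q=\Pi[V(a+\bullet)]$ and $Q_t=v\,\Pi[V'(a+\bullet)]$, and use \eqref{eq:v}.
\end{proof}

\section{Spectral estimates}
\label{se}

The operators $L_\pm$ have essential spectrum $[1/2,\infty)$. By the Sturm
oscillation theorem \cite[Chapter 9]{Te}, their eigenvalues below $1/2$ are
simple, and the $n$th eigenfunction has exactly $n-1$ zeros. So \eqref{eq:ker}
shows that $\eta$ is the first eigenfunction of $L_-$, and that $\eta^2,\eta'$ are
the first two of $L_+$. Consequently, for real $f,g\in H^1$,
\begin{equation}
\label{eq:gap}
\la L_+f,f\ra\ge c\|f\|^2\ \text{ if } f\perp\eta^2,\eta'\,,\qquad
\la L_-g,g\ra\ge c\|g\|^2\ \text{ if } g\perp\eta\,.
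\end{equation}
From this we deduce Weinstein's estimate \cite{We1} in the form we need.

\begin{prop}
\label{p:coer}
For every $w=p+iq\in H^1$,
\[
\la L_+p,p\ra+\la L_-q,q\ra\ge c\|w\|_{H^1}^2
-C\big(\la p,\eta\ra^2+\la p,x\eta\ra^2+\la q,\zeta\ra^2\big)\,.
\]
\end{prop}

\begin{proof}
Since $\la\zeta,\eta^2\ra=\frac23\int\eta^3\ne0$ and $\eta'$ is odd, we can write
\[
p=s\zeta+\tau\eta'+f\,,\quad f\perp\eta^2,\eta'\,,\qquad
q=\sigma\eta+g\,,\quad g\perp\eta\,.
\]
By \eqref{eq:ker} and $\la p,\eta\ra=s+\la f,\eta\ra$,
\[
\la L_+p,p\ra=\la L_+f,f\ra-2s\la f,\eta\ra-s^2
=\la L_+f,f\ra+s^2-2s\la p,\eta\ra\,,
\]
and $\la L_-q,q\ra=\la L_-g,g\ra$. Hence \eqref{eq:gap} gives
\[
\la L_+p,p\ra+\la L_-q,q\ra\ge c\big(\|f\|^2+\|g\|^2\big)+\tfrac12s^2-2\la p,\eta\ra^2\,.
\]
The two remaining coefficients are $\tau=\la f,x\eta\ra-\la p,x\eta\ra$ and
$\sigma=\la q,\zeta\ra-\la g,\zeta\ra$. This proves the inequality with $\|w\|^2$
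in place of $\|w\|_{H^1}^2$. To finish, add to it a small multiple of
$\la L_+p,p\ra+\la L_-q,q\ra\ge\frac12\|w\|_{H^1}^2-3\|w\|^2$.
\end{proof}

\section{The main estimates}
\label{pr}

We return to the error $w$ of \eqref{eq:frame}. Put $r(t)\defeq\|w(t)\|_{H^1}$ and
\begin{gather*}
E\defeq\frac12\la L_-w,w\ra-\frac14\int\rho^2+\la Q\eta,w\ra\,,\\
P\defeq\Im\int\bar\psi\psi_x\,,\qquad A\defeq\la p,x\eta\ra\,,\qquad
B\defeq\la q,\zeta\ra\,.
\end{gather*}
All four quantities vanish at $t=0$. The first two terms of $E$ are Weinstein's
Lyapunov function $\mathcal E(\psi)-\mathcal E(\eta)$, where
$\mathcal E(\psi)=\frac14\int(|\psi_x|^2+|\psi|^2-|\psi|^4)$.

\begin{lem}
\label{l:der}
At any time at which $r\le h\le1$,
\[
|\dot E|\le C(hr^2+h^3r)\,,\quad |\dot P|\le Ch^2r\,,\quad
|\dot A|\le\tfrac12|P|+Chr\,,\quad |\dot B|\le Chr\,.
\]
\end{lem}

\begin{proof}
As $\|w\|_{L^\infty}\le r\le1$, we have $\|\rho\|\le Cr$. With \eqref{eq:Qbd} this
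gives
\begin{equation}
\label{eq:loc}
\|(Q-\rho)x\eta\|+\|(Q-\rho)\zeta\|\le C(h^2+r)\le Ch\,.
\end{equation}

\noindent{\em Energy.}
By \eqref{eq:w}, $L_-w-\rho\psi+Q\eta=iw_t-Qw$. Since
$\rho_t=2\Re(\bar\psi w_t)$ and $\la iw_t,w_t\ra=0$,
\[
\dot E=\la L_-w-\rho\psi+Q\eta,w_t\ra+\la Q_t\eta,p\ra
=-\frac12\int Q\,\partial_t|w|^2+\la Q_t\eta,p\ra\,.
\]
Again by \eqref{eq:w},
\[
\tfrac12\partial_t|w|^2=-\tfrac12\partial_x(pq_x-qp_x)-(Q-\rho)\eta q\,.
\]
One integration by parts now gives
\[
\dot E=-\frac12\int Q_x(pq_x-qp_x)+\int Q(Q-\rho)\eta q+\la Q_t\eta,p\ra\,.
\]
By \eqref{eq:Qbd} the three terms are $O(hr^2)$, $O(h^4r+h^2r^2)$ and $O(h^3r)$.

\noindent{\em Momentum.}
By \eqref{eq:psi} and the second identity in \eqref{eq:mom},
\[
\dot P=2\la i\psi_t,\psi_x\ra=-\int Q_x|\psi|^2=-\int Q_x\big(2\eta p+|w|^2\big)\,.
\]
By \eqref{eq:Qbd} this is $O(h^2r+hr^2)$, and $hr^2\le h^2r$.

\noindent{\em Position.}
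We have $P=2\int(\eta+p)q_x=-2\la q,\eta'\ra+2\la p,q_x\ra$. So \eqref{eq:pq} and
$L_-(x\eta)=-\eta'$ give
\[
\dot A=-\la q,\eta'\ra+\la q,(Q-\rho)x\eta\ra
=\tfrac12P-\la p,q_x\ra+\la q,(Q-\rho)x\eta\ra\,.
\]
The last two terms are $O(r^2+hr)=O(hr)$ by \eqref{eq:loc}.

\noindent{\em Phase.}
By \eqref{eq:pq}, $L_+\zeta=-\eta$ and the first identity in \eqref{eq:mom},
\[
\dot B=\la p,\eta\ra+\int|w|^2\eta\zeta-\la p,(Q-\rho)\zeta\ra\,.
\]
This is $O(r^2+hr)=O(hr)$ by \eqref{eq:mass} and \eqref{eq:loc}.
\end{proof}

\begin{lem}
\label{l:low}
There are constants $c_0,C_0,h_1>0$ such that, whenever $r\le h\le h_1$,
\[
E\ge c_0r^2-C_0\big(h^4+A^2+B^2\big)\,.
\]
\end{lem}

\begin{proof}
Expanding $\rho^2=(2\eta p+|w|^2)^2$ we find
\[
E=\frac12\la L_+p,p\ra+\frac12\la L_-q,q\ra
-\int\Big(\eta p|w|^2+\frac14|w|^4\Big)+\la Q\eta,p\ra\,.
\]
For $r\le1$, Proposition \ref{p:coer}, \eqref{eq:mass} and \eqref{eq:Qbd} then give
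\[
E\ge cr^2-C(A^2+B^2)-Cr^3-Ch^2r\,.
\]
If $h_1$ is small then $Cr^3\le cr^2/4$. Also $Ch^2r\le cr^2/4+C^2h^4/c$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}
\label{prt1}

Let $h\le\min(1,h_1)$, and define $N$ by \eqref{eq:N} with $K=C_0+1$. Suppose that
$r\le h$ on an interval $[0,T]$. On that interval Lemma \ref{l:low} shows that
\[
N\ge c_0r^2+h^4+h^{-2}P^2+A^2+B^2\,.
\]
Thus each of $r$, $h^2$, $|P|/h$, $|A|$, $|B|$ is at most $C\sqrt N$. Lemma
\ref{l:der} becomes
\[
|\dot E|\le ChN\,,\qquad h^{-1}|\dot P|+|\dot A|+|\dot B|\le Ch\sqrt N\,,
\]
and therefore $\dot N\le ChN$. Since $N(0)=Kh^4$, Gronwall's inequality gives
\begin{equation}
\label{eq:final}
r(t)\le C_1h^2e^{C_1ht}\,,\qquad 0\le t\le T\,,
\end{equation}
with $C_1$ independent of $h$ and $T$.

Now let also $h<C_1^{-2}$, and put $T_h=\log(1/h)/(2C_1h)$. The function $r$ is
continuous and $r(0)=0$. If it reached the value $h$ at a first time $T\le T_h$,
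then \eqref{eq:final} would give $r(T)\le C_1h^{3/2}<h$, a contradiction. So
\eqref{eq:final} holds on $[0,T_h]$.

By \eqref{eq:frame}, the left hand side of \eqref{eq:t1} equals
$\|e^{iv\bullet}w\|_{H^1}\le(1+|v|)r$, and $v$ is bounded by \eqref{eq:v}. Taking
$C=C_1(2+\sup|v|)$ we obtain \eqref{eq:t1}. The last assertion of the theorem
follows because $e^{Cht}\le h^{-\delta}$ for $t\le\delta\log(1/h)/(Ch)$. \qed

\medskip

We end with a remark on other initial data. Apart from regularity, the datum
entered only through \eqref{eq:mass} and the sizes of $r(0)$ and $N(0)$. Suppose
that $\psi(0)=\eta+w_0\in\mathcal H$ has mass $2$ and momentum $0$, and that
$\varepsilon=\|w_0\|_{H^1}\le h^{3/2}$. Then $N(0)\le C(h^4+\varepsilon^2)$, and
the same proof gives \eqref{eq:t1} with $h^2+\varepsilon$ in place of $h^2$, after
enlarging $C$ and decreasing $h_0$. Some condition on the momentum is necessary:
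already for $V=0$, changing the velocity by $\varepsilon$ displaces the soliton by
$\varepsilon/h$ at time $1/h$.

\end{document}
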